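\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\D}{\Delta}
\newcommand{\pbar}{\bar{\varphi}}

\begin{document}
\title{Total colorings with $\D+3$ colors for graphs with a 5-colorable core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weak Total Coloring Conjecture asserts that a graph with maximum degree $\D$ has a total coloring with $\D+3$ colors. We prove it, for every $\D$, when the vertices of degree $\D$ induce a 5-colorable graph or a graph with maximum degree at most $6$. Nothing is assumed about the rest of the graph. For these graphs this saves one color over the recent bound $\D+4$ of Chen, Folz and Shan. The conjecture itself remains open.
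\end{abstract}

\noindent{\bf Keywords:} Total coloring, edge coloring, core, Kempe changes

\section{Introduction}

A {\em total $k$-coloring} of a graph $G$ gives each vertex and each edge a color from $[k]=\{1,\dots,k\}$ so that adjacent or incident elements have different colors. The least such $k$ is the {\em total chromatic number} $\chi''(G)$. By Vizing's Theorem \cite{V64}, the chromatic index $\chi'(G)$ of a simple graph with maximum degree $\D$ is $\D$ or $\D+1$, and $G$ is accordingly {\em class one} or {\em class two}. The {\em core} of $G$ is the subgraph induced by the vertices of degree $\D$. The Total Coloring Conjecture of Behzad \cite{Be} and Vizing \cite{V68} states that $\chi''(G)\le\D+2$. Even the following weaker statement is unproved.

\begin{conjecture}\label{weak}
If $G$ is a simple graph with maximum degree $\D$, then $\chi''(G)\le\D+3$.
\end{conjecture}

Conjecture~\ref{weak} holds for $\D\le7$ by Kostochka's bounds for multigraphs (see \cite{Ko}). It also holds when the whole graph is 4-colorable, by a classical argument which recolors two edge color classes (see \cite{JT}). The Total Coloring Conjecture was recently verified for $\D=6$ by Wu and Peng, and by Zhu, Su and Liu without a computer (see \cite{ZSL}). Molloy and Reed \cite{MR} showed that $\chi''(G)-\D$ is bounded. Peng and Wu \cite{PW} obtained $\chi''(G)\le\chi'(G)+5$. Chen, Folz and Shan \cite{CFS} lowered this to $\chi'(G)+3$, and they proved the Total Coloring Conjecture for all $\D$ above a constant $\D_0$ that is not made explicit. Thus Conjecture~\ref{weak} is open for class two graphs with $8\le\D<\D_0$, where the best general bound is $\D+4$.

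We do not settle Conjecture~\ref{weak} in full. We prove it for all $\D$ under a hypothesis on the core alone (Theorem~\ref{main}). In particular it holds if the core is 5-colorable, and it holds if the core has maximum degree at most $6$. Such graphs may be class two and may have arbitrarily large chromatic number.

As in \cite{PW} and \cite{CFS}, we treat the classes of an edge coloring one at a time and keep the postponed edges oriented with outdegree at most one. Our contribution is to merge the extra color class of a class two graph with the postponed edges, so that it needs no color of its own.

We use the following notation. All graphs are finite and simple. For a set $F$ of edges, $V(F)$ is the set of their ends and $d_F(v)$ is the number of edges of $F$ at $v$. If $F$ is oriented, then $d_F^+(v)$ and $d_F^-(v)$ are the outdegree and the indegree of $v$. For a vertex set $X$ of a graph $K$, the set $N_K[X]$ consists of $X$ and all neighbors of $X$ in $K$. An {\em edge $\D$-coloring} $\varphi$ is a proper edge coloring with colors from $[\D]$, and $\pbar(v)$ is the set of colors of $[\D]$ missing at $v$. A {\em star} has at least one edge and a specified {\em center}; its other vertices are its {\em leaves}. So a single edge is a star with one leaf. We write $\mathbf 1[P]$ for $1$ if $P$ holds and for $0$ otherwise.

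\section{Lemmas}

This section collects the known facts that we use and states the lemmas behind the main result.

\subsection{Old lemmas}

A class two graph with maximum degree $\D$ is {\em $\D$-critical} if all its proper subgraphs are edge $\D$-colorable.

\begin{lemma}[Vizing \cite{V64,V65}]\label{VAL}
A graph with maximum degree at most $\D$ that is not edge $\D$-colorable contains a $\D$-critical subgraph. Every vertex of a $\D$-critical graph has at least two neighbors of degree $\D$. In particular, a graph with maximum degree at most $\D$ is edge $\D$-colorable if its vertices of degree $\D$ are independent.
\end{lemma}

\begin{lemma}[Brooks \cite{Br}]\label{brooks}
A connected graph with maximum degree at most $5$ is 5-colorable unless it is $K_6$.
\end{lemma}

\begin{lemma}[see \cite{SSTF}]\label{kempe}
Let $F$ be a graph that is not edge $\D$-colorable, let $xy\in E(F)$, and let $\varphi$ be an edge $\D$-coloring of $F-xy$. If $\alpha\in\pbar(x)$ and $\beta\in\pbar(y)$, then $\alpha\ne\beta$, and some component of the subgraph formed by the colors $\alpha$ and $\beta$ is a path with ends $x$ and $y$.
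\end{lemma}

\subsection{New lemmas}

The proofs of the next four lemmas are given in Section~\ref{proofs}. The first is a variant of the matching lemma of Chen, Folz and Shan \cite[Lemma 4.1]{CFS}. What matters to us is that a vertex with no outgoing arc needs only one incoming arc.

\begin{lemma}\label{exchange}
Let the edge set of a graph be the disjoint union of a matching $M$ and an oriented set $R$ with all outdegrees at most $1$. Let $Z$ be a vertex set such that $d_R^-(z)\ge d_R^+(z)+1$ for every $z\in Z$. Then there is a matching $M'$ covering $Z$ such that

\noindent (1) every edge of $M'$ belongs to $M$ or is an arc of $R$ with head in $Z$;

\noindent (2) $(M\cup R)\setminus M'$ has an orientation in which each vertex $v$ has outdegree at most $d_R^+(v)$.
\end{lemma}

\begin{lemma}\label{three}
Let $L$ be a graph with a proper vertex coloring $f:V(L)\to[\D+3]$. Let $E(L)$ be the disjoint union of an oriented set $R$ and a matching $Q$, where

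\noindent (a) $d_R^+(v)\le\mathbf 1[f(v)\le\D]$ and $d_L(v)\le2+\mathbf 1[f(v)\le\D]$ for every vertex $v$;

\noindent (b) $f(v)\ge\D$ for every $v\in V(Q)$.

\noindent Then $L$ has a proper edge coloring with the colors $\D+1,\D+2,\D+3$ in which no edge $uv$ has the color $f(u)$ or $f(v)$.
\end{lemma}

These two lemmas yield our main tool. It extends a vertex coloring even though some edges are left out of the initial edge $\D$-coloring. The case $S=Q=\emptyset$ is contained in \cite[Theorem 1.5]{CFS}.

\begin{lemma}\label{extend}
Let $G$ be a graph with a proper vertex coloring $f:V(G)\to[\D+3]$. Let $S$ be the edge set of a family of vertex-disjoint stars of $G$, let $Q$ be a matching with $V(Q)\cap V(S)=\emptyset$, and let $\varphi$ be an edge $\D$-coloring of $G-(S\cup Q)$. Suppose that

\noindent (a) $f(y)\in\pbar(y)$ for every leaf $y$;

\noindent (b) for every star, with center $x$ and leaves $y_1,\dots,y_r$, the set $\pbar(x)$ contains at least $r$ colors larger than $\max_i f(y_i)$;

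\noindent (c) $f(v)\ge\D$ for every $v\in V(Q)$.

\noindent Then $f$ extends to a total $(\D+3)$-coloring of $G$.
\end{lemma}

Conditions (a) and (b) will be arranged by Kempe changes.

\begin{lemma}\label{sort}
Let $D$ be a set of edges of the core of $G$, minimal subject to $G-D$ being edge $\D$-colorable. Let $\mathcal S$ be a family of stars which are distinct components of $(V(D),D)$. Then $G-D$ has an edge $\D$-coloring such that, in each star of $\mathcal S$, every leaf misses exactly one color, these colors are distinct, and they are all smaller than every color missing at the center.
\end{lemma}

\section{Total colorings with $\D+3$ colors}

\subsection{Main result}

\begin{theorem}\label{main}
Let $G$ be a graph with maximum degree $\D$. Suppose that each component $K$ of the core of $G$ satisfies at least one of the following conditions.

\noindent (1) $K-v$ is 5-colorable for some vertex $v$ of $K$.

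\noindent (2) $K$ has maximum degree at most $6$.

\noindent (3) $K-N_K[X]$ is 4-colorable for some set $X$ of vertices at pairwise distance at least $4$ in $K$.

\noindent Then $\chi''(G)\le\D+3$.
\end{theorem}

\begin{proof}
For each component $K$ fix one condition that it satisfies, and call this its type. If $K$ has type (3), fix the set $X$ as well.

We first choose the edges to be left out. If $K$ has type (1) or (2), take a maximal matching of $K$. If $K$ has type (3), take all edges of $K$ that meet $X$, together with a maximal matching of $K-N_K[X]$. Let $D_0$ be the set of all edges taken. Every edge of the core has an end in $V(D_0)$, so the vertices of degree $\D$ in $G-D_0$ are independent. By Lemma~\ref{VAL}, $G-D_0$ is edge $\D$-colorable. (This use of a maximal matching is familiar from Berge and Fournier \cite{BF}.) Let $D\subseteq D_0$ be minimal such that $G-D$ is edge $\D$-colorable.

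\medskip\noindent{\bf Claim.} The graph $(V(D),D)$ is the vertex-disjoint union of a family $\mathcal S$ of stars and a matching $Q$ such that leaves of different stars are nonadjacent in $G$ and $G[V(Q)]$ is 4-colorable.

\medskip
No edge of $G$ joins two components of the core, so we may treat each component $K$ separately.

Suppose that $K$ has type (3). The edges of $D\cap E(K)$ that meet $X$ form stars with centers in $X$, and we put these in $\mathcal S$. By the distance condition, they are vertex-disjoint and leaves of different stars are nonadjacent. The other edges of $D\cap E(K)$ form a matching in the 4-colorable graph $K-N_K[X]$, and we put them in $Q$.

Suppose that $K$ has type (1) or (2). It is enough to treat each component $J$ of $K[V(D)\cap V(K)]$. Note that $D\cap E(J)$ is a perfect matching of $J$. We show that $J-v$ is 5-colorable for some $v\in V(J)$. This is immediate for type (1). For type (2), let $x\in V(J)$ and $xy\in D$. By the minimality of $D$ and Lemma~\ref{VAL}, the graph $G-(D\setminus\{xy\})$ has a $\D$-critical subgraph. That subgraph contains $xy$, since $G-D$ is edge $\D$-colorable. Hence $x$ has a neighbor $w\ne y$ of degree $\D$ in $G-(D\setminus\{xy\})$. Then $w\in V(K)\setminus V(D)$, and so $d_J(x)\le5$. By Lemma~\ref{brooks}, $J$ is 5-colorable or $J=K_6$, and any $v$ will do.

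Let $uv$ be the edge of $D$ at $v$. Take a 5-coloring of $J-v$ and let $I$ be the color class containing $u$. Put each edge of $D\cap E(J)$ that meets $I$ in $\mathcal S$, with its end in $I$ as the leaf. Put the other edges of $D\cap E(J)$ in $Q$. Their ends avoid $I\cup\{v\}$, so they lie in the other four color classes. This proves the claim.

\medskip
Let $\varphi$ be the coloring given by Lemma~\ref{sort} for $D$ and $\mathcal S$. For each leaf $y$, let $f(y)$ be the color missing at $y$. The center of a star with $r$ leaves misses exactly $r$ colors, all larger than the values of $f$ on its leaves. In particular $f(y)<\D$ for every leaf $y$. Color $G[V(Q)]$ properly with $\D,\D+1,\D+2,\D+3$.

The partial vertex coloring $f$ obtained so far is proper: leaves of one star have distinct colors, leaves of different stars are nonadjacent, and no leaf shares a color with a vertex of $V(Q)$. Extend $f$ greedily to a proper coloring of $V(G)$ with colors from $[\D+3]$. Conditions (a), (b) and (c) of Lemma~\ref{extend} hold, and that lemma completes the proof.
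\end{proof}

\subsection{Concluding remarks}

The hypothesis on the core serves only to make $f$ proper. For an arbitrary graph one can still choose $D$ as a union of vertex-disjoint stars and apply Lemma~\ref{sort}. The difficulty is that adjacent leaves of different stars may miss the same color, and a Kempe change that separates them may create another such pair elsewhere.

By Lemma~\ref{extend}, Conjecture~\ref{weak} would follow if $D$ and the coloring in Lemma~\ref{sort} could always be chosen with no such pair. It would even suffice to avoid these pairs after setting aside some one-edge stars whose ends induce a 4-colorable graph. We have not been able to prove either statement. They are related to the packing problem for maximal matchings studied in \cite{ZSL}.

\section{Applications to graphs with restricted cores}

In the following corollary the restrictions apply only to the core. The graph $G$ itself may contain arbitrarily large cliques.

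\begin{corollary}
Let $G$ be a graph with maximum degree $\D$. If each component of the core has no $K_6$-minor, or embeds in the projective plane, or has at most $12$ vertices, then $\chi''(G)\le\D+3$.
\end{corollary}

\begin{proof}
We check that each component $K$ satisfies a condition of Theorem~\ref{main}. If $K$ has no $K_6$-minor, then it is 5-colorable by the theorem of Robertson, Seymour and Thomas \cite{RST}.

Let $K$ be embedded in the projective plane. If $K$ does not contain $K_6$, then it is 5-colorable \cite{AH}. Otherwise let $v$ be a vertex of a copy of $K_6$. By Euler's formula this copy triangulates the surface. Give its other five vertices five different colors. The part of $K-v$ lying in a closed face of the copy is planar, and its colored vertices form a clique. So a 5-coloring of that part can be permuted to agree with them. Hence $K-v$ is 5-colorable and (1) holds.

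Finally let $|V(K)|\le12$. If (2) fails, take a vertex $x$ with $d_K(x)\ge7$. Then $K-N_K[\{x\}]$ has at most four vertices, and (3) holds.
\end{proof}

\section{Proofs of new lemmas}\label{proofs}

\subsection{Proof of Lemma~\ref{exchange}}

We use induction on $|Z|$. If $M$ covers $Z$, take $M'=M$. So assume that it does not.

Let $T$ be the set of tails of the arcs with head in $Z$. Different arcs have different tails, so
\[
|T|=\sum_{z\in Z}d_R^-(z)\ge|Z|+\sum_{z\in Z}d_R^+(z)\ge|Z|+|T\cap Z|.
\]
Thus $|T\setminus Z|\ge|Z|$. At most $|Z|-1$ vertices are matched by $M$ to a vertex of $Z$. Hence there is an arc $uz$ from a vertex $u\notin Z$ to a vertex $z\in Z$ such that $M$ does not match $u$ to a vertex of $Z$.

Apply the induction hypothesis to $M$, $R\setminus\{uz\}$ and $Z\setminus\{z\}$. We obtain a matching $M''$ and an orientation of the remaining edges in which $u$ has outdegree $0$. If $M''$ covers $z$, take $M'=M''$ and restore the arc $uz$.

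Suppose that $M''$ does not cover $z$. If it does not cover $u$ either, take $M'=M''\cup\{uz\}$. Otherwise let $uu'\in M''$. The vertex $u$ is outside $Z$ and is not a tail in $R\setminus\{uz\}$, so (1) gives $uu'\in M$. Therefore $u'\notin Z$. Take $M'=(M''\setminus\{uu'\})\cup\{uz\}$ and orient $uu'$ from $u$ to $u'$. In each case $M'$ covers $Z$ and satisfies (1) and (2). \qed

\subsection{Proof of Lemma~\ref{three}}

Call a vertex $v$ {\em high} if $f(v)>\D$. Give each edge $uv$ the list
\[
\Lambda(uv)=\{\D+1,\D+2,\D+3\}\setminus\{f(u),f(v)\}.
\]
Orient each edge of $Q$ away from the end with the larger value of $f$. That end is high by (b), so it is not a tail in $R$. Thus all outdegrees in $L$ are at most $1$, and the arcs with a high tail are exactly those of $Q$. Since $Q$ is a matching, we have the following.

\medskip\noindent{\bf Fact.} A vertex $v$ is entered by at most one arc with a high tail. If it is entered by such an arc and also has an outgoing arc, then $f(v)=\D$.

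\medskip
Indeed, in the latter case $v\in V(Q)$ and the outgoing arc belongs to $R$.

Suppose that the arc leaving $v$, if there is one, has been colored from its list, and that the arcs entering $v$ are uncolored. By (a), the number of our three colors which differ from $f(v)$ and from the color of the outgoing arc is at least the indegree of $v$. If some entering arc has a high tail, then by the Fact this number is at least $2$, and we color that arc first. So the entering arcs can be colored from their lists, properly at $v$.

Each component of $L$ is either a tree directed towards one vertex, or a directed cycle with trees directed towards it. Repeating the step above, moving away from that vertex or cycle, we see that it is enough to color the arcs whose heads lie on a directed cycle $C$.

Call $w\in V(C)$ {\em special} if it is entered by an arc outside $C$ with a high tail, and let $a_w$ be the value of $f$ at that tail. Let $e_w^-$ and $e_w^+$ be the arcs of $C$ entering and leaving $w$. By the Fact, $f(w)=\D$ for each special vertex $w$. Hence special vertices are pairwise nonadjacent, and $|\Lambda(e_w^-)|=3$. The Fact also shows that no arc of $C$ has two high ends, so all lists on $C$ have size at least $2$.

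We will color $C$ properly from its lists so that $a_w$ appears on $e_w^-$ or $e_w^+$ for each special vertex $w$. This suffices. If an arc outside $C$ enters a vertex of $C$, then that vertex has degree $3$ and is not high, and the third color at the vertex belongs to the list of the arc.

\medskip\noindent{\bf Case 1.} There is no special vertex.

If $C$ is even, then it is edge colorable from lists of size $2$. If $C$ is odd, then some arc has no high end. Color the other arcs in order along $C$ and that arc last.

\medskip\noindent{\bf Case 2.} There is a special vertex, and $a_w\in\Lambda(e_w^+)$ for every special vertex $w$.

Color each $e_w^+$ with $a_w$. These arcs are pairwise nonadjacent. The rest of $C$ consists of directed paths, each ending with an arc $e_w^-$ whose list has size $3$. Color each path greedily in its direction.

\medskip\noindent{\bf Case 3.} Some special vertex $w$ has $a_w\notin\Lambda(e_w^+)$.

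Color $e_w^-$ with $a_w$ and proceed backwards along $C$. Give each arc a color from its list different from that of the arc just colored. When we reach $e_{w'}^-$ for a special vertex $w'$, we choose $a_{w'}$ unless $e_{w'}^+$ already has this color. The last arc to be colored is $e_w^+$. Its color differs from that of $e_w^-$, because $a_w$ is not in its list. \qed

\subsection{Proof of Lemma~\ref{extend}}

By (b), each edge $xy\in S$, with center $x$ and leaf $y$, can be assigned a {\em closing color} $\gamma(xy)\in\pbar(x)$ with $\gamma(xy)>f(y)$, so that the edges of one star have different closing colors. For $0\le t\le\D$ and a center $x$, let
\[
p_t(x)=|\{xy\in S: f(y)\le t<\gamma(xy)\}|.
\]
Let $p_t(v)=0$ for every other vertex $v$. Define
\[
c_t(v)=2-\mathbf 1[v\in V(Q)]+\mathbf 1[f(v)\le t]+p_t(v).
\]
For $t\in[\D]$, let $E_t=\varphi^{-1}(t)$ and $W_t=f^{-1}(t)$, and let $S_t$ be the set of edges of $S$ whose leaf lies in $W_t$.

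We construct matchings $M_1,\dots,M_\D$ and oriented sets $R_0,\dots,R_\D$ with the following properties for every $t$.
\begin{enumerate}
\item[(I)] The sets $M_1,\dots,M_t,R_t$ partition $\bigcup_{i\le t}(E_i\cup S_i)$, and $V(M_i)\cap W_i=\emptyset$ for $i\le t$.
\item[(II)] $d^+_{R_t}(v)\le\mathbf 1[f(v)\le t]$ for every vertex $v$.
\item[(III)] $d_{R_t}(v)\le c_t(v)$ for every vertex $v$.
\end{enumerate}

Start with $R_0=\emptyset$. Let $1\le t\le\D$ and suppose that the construction is complete up to $t-1$. Let $M$ be the set of edges of $E_t$ with no end in $W_t$, and let
\[
Z=\{v\in V(G)\setminus W_t: d_{R_{t-1}}(v)=c_{t-1}(v)\}.
\]
Let $z\in Z$. If $z$ has no outgoing arc in $R_{t-1}$, then its indegree is $c_{t-1}(z)\ge1$. If it has an outgoing arc, then $f(z)\le t-1<\D$ by (II), so $z\notin V(Q)$ by (c). In this case $c_{t-1}(z)\ge3$, and the indegree of $z$ is at least $2$. Thus Lemma~\ref{exchange} applies to $M$, $R_{t-1}$ and $Z$.

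Let $M_t$ be the resulting matching. A vertex of $W_t$ lies in neither $V(M)$ nor $Z$, and it is not a tail in $R_{t-1}$. So by Lemma~\ref{exchange}(1) it is not covered by $M_t$. Let $R_t$ consist of
\begin{itemize}
\item the edges of $(M\cup R_{t-1})\setminus M_t$, oriented as in Lemma~\ref{exchange}(2);
\item the edges of $(E_t\setminus M)\cup S_t$, each oriented away from its end in $W_t$.
\end{itemize}
The latter end is unique because $f$ is proper. Property (I) holds. By (a), a leaf in $W_t$ meets no edge of $E_t$. Hence each vertex of $W_t$ gains at most one outgoing arc, and (II) holds.

To check (III), fix a vertex $v$. Let $\varepsilon=\mathbf 1[v\in V(E_t)]$. Let $\kappa=1$ if $v$ is a center and $t$ is the closing color of an edge of its star, and let $\kappa=0$ otherwise. Closing colors are missing at the center, so $\varepsilon+\kappa\le1$.

Suppose first that $v\notin W_t$, and put $b=d_{S_t}(v)$. Then $c_t(v)=c_{t-1}(v)+b-\kappa$. Either $M_t$ covers $v$, or $v\notin Z$ and so $d_{R_{t-1}}(v)\le c_{t-1}(v)-1$. In both cases
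\[
d_{R_t}(v)=d_{R_{t-1}}(v)+\varepsilon+b-\mathbf 1[v\in V(M_t)]\le c_{t-1}(v)-1+\varepsilon+b\le c_t(v).
\]
Suppose next that $v\in W_t$. No neighbor of $v$ lies in $W_t$, so $c_t(v)=c_{t-1}(v)+1-\kappa$. The vertex $v$ meets at most one edge of $E_t\cup S_t$, and it meets none if $\kappa=1$. Again $d_{R_t}(v)\le c_t(v)$. This completes the construction.

By (a), every edge of $S$ lies in some $S_t$. Therefore $M_1,\dots,M_\D,R_\D,Q$ partition $E(G)$. Let $L$ be the spanning subgraph with edge set $R_\D\cup Q$. Since $p_\D$ vanishes everywhere, (III) gives
\[
d_L(v)\le2+\mathbf 1[f(v)\le\D]\qquad\text{for all }v\in V(G).
\]
Together with (II) and (c), this verifies the hypotheses of Lemma~\ref{three}. Color $E(L)$ by that lemma, and give the color $t$ to the edges of $M_t$ for each $t\in[\D]$. With $f$ on the vertices, we obtain a total $(\D+3)$-coloring of $G$. \qed

\subsection{Proof of Lemma~\ref{sort}}

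A leaf has degree $\D$ in $G$ and meets exactly one edge of $D$. So it misses exactly one color in every edge $\D$-coloring of $G-D$. Choose such a coloring $\varphi$ for which the sum of the colors missing at the leaves of $\mathcal S$ is least.

Consider a star of $\mathcal S$ with center $x$. Let $\alpha\in\pbar(x)$, and let $y$ be a leaf of this star with $\pbar(y)=\{\beta\}$. By the minimality of $D$, Lemma~\ref{kempe} applies to $G-(D\setminus\{xy\})$. Thus $\alpha\ne\beta$, and $x$ and $y$ are the ends of a maximal path $P$ colored with $\alpha$ and $\beta$. Interchanging the two colors on $P$ makes $\alpha$ the color missing at $y$, and it changes the missing colors only at $x$ and $y$. By the choice of $\varphi$, we have $\beta<\alpha$.

If a second leaf of the same star missed $\beta$, then by the same argument it too would be the end of $P$ other than $x$, which is impossible. Hence the leaves of the star miss distinct colors. \qed

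\begin{thebibliography}{99}

\bibitem{AH} M. O. Albertson and J. P. Hutchinson, The three excluded cases of Dirac's map-color theorem, {\it Ann. New York Acad. Sci.} 319 (1979) 7--17.

\bibitem{Be} M. Behzad, {\it Graphs and Their Chromatic Numbers}, Ph.D. thesis, Michigan State University, 1965.

\bibitem{BF} C. Berge and J.-C. Fournier, A short proof for a generalization of Vizing's theorem, {\it J. Graph Theory} 15 (1991) 333--336.

\bibitem{Br} R. L. Brooks, On colouring the nodes of a network, {\it Proc. Cambridge Philos. Soc.} 37 (1941) 194--197.

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Total coloring of multigraphs, arXiv:2612.22204, 2026.

\bibitem{JT} T. R. Jensen and B. Toft, {\it Graph Coloring Problems}, Wiley, New York, 1995.

\bibitem{Ko} A. V. Kostochka, The total chromatic number of any multigraph with maximum degree five is at most seven, {\it Discrete Math.} 162 (1996) 199--214.

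\bibitem{MR} M. Molloy and B. Reed, A bound on the total chromatic number, {\it Combinatorica} 18 (1998) 241--280.

\bibitem{PW} Peng and Wu, Theorem 1.1 of the paper cited as reference [20] in \cite{CFS}.

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, Hadwiger's conjecture for $K_6$-free graphs, {\it Combinatorica} 13 (1993) 279--361.

\bibitem{SSTF} M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, {\it Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, Hoboken, 2012.

\bibitem{V64} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, {\it Diskret. Analiz} 3 (1964) 25--30.

\bibitem{V65} V. G. Vizing, Critical graphs with given chromatic class, {\it Diskret. Analiz} 5 (1965) 9--17.

\bibitem{V68} V. G. Vizing, Some unsolved problems in graph theory, {\it Uspekhi Mat. Nauk} 23 (1968) 117--134.

\bibitem{ZSL} E. Zhu, R. Su and C. Liu, Packing maximal matchings in regular graphs and the degree-six case of the Total Coloring Conjecture, arXiv:2612.22113, 2026.

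\end{thebibliography}

\end{document}
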